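\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\d{\partial}

\title{\Large\bfseries A short proof of the observability estimates\\ for $1$-D waves with Zygmund type coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\subsubsection*{Abstract}
{\small In this note we give a short, self-contained proof of the boundary observability theorems of Fanelli and Zuazua for a string of rough density. These hold without loss of derivatives under an integral Zygmund condition, and with a finite loss under an integral log-Lipschitz or log-Zygmund condition. One argument covers all cases, with the sharp time and for all data of finite energy. It consists of a Gronwall estimate at complex frequencies and of the energy identity for one auxiliary wave, which is built from the boundary measurement by the Paley--Wiener theorem.}

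\section{Introduction and main results}

\subsection{Motivations}

This note concerns the recovery of the energy of an inhomogeneous string from a measurement at one of its ends. Let $\Omega=\,]0,1[$, and let $u$ solve
\begin{equation}\label{eq:we}
\left\{\begin{array}{ll}
\omega(x)\,\d_t^2u-\d_x^2u=0 & \quad\mbox{in }\R\times\Omega\\[.5ex]
u(t,0)=u(t,1)=0 & \quad\mbox{in }\R\\[.5ex]
u(0,\cdot)=u_0\,,\quad\d_tu(0,\cdot)=u_1 & \quad\mbox{in }\Omega\,,
\end{array}\right.
\end{equation}
where the density $\omega$ is measurable and
\begin{equation}\label{eq:hyp}
0<\omega_*\leq\omega(x)\leq\omega^*\,.
\end{equation}
The energy and the travel time across the string are
$$
E(u;t):=\frac12\int_\Omega\bigl(\omega\,|\d_tu|^2+|\d_xu|^2\bigr)\,dx\qquad\mbox{and}\qquad T_\omega:=\int_\Omega\sqrt{\omega}\,dx\,.
$$
For solutions of \eqref{eq:we} the energy is a constant $E(u)$, equivalent to $\|u_0\|^2_{H^1_0}+\|u_1\|^2_{L^2}$.

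If $\omega\in BV$ and $T>2T_\omega$, then $E(u)$ is controlled by the $L^2(0,T)$ norm of $\d_xu(\cdot,0)$ (see \cite{FC-Z}). For H\"older densities this can fail for every $T$ (see \cite{Castro-Z}). Fanelli and Zuazua \cite{F-Z} treated the range in between. The later works \cite{D-E} and \cite{E-I-M-O} deal with rough coefficients in any dimension, but under one-sided conditions of multiplier type, which are not assumed here.

\medbreak
The proof in \cite{F-Z}, the only one known to us, takes $x$ as the evolution variable. It imports the energy estimates of Colombini, De Giorgi and Spagnolo \cite{C-DG-S} and of Tarama \cite{Tar} for the resulting Cauchy problem. It then localizes them in $t$ by the theorem of \cite{C-DG-S} on the propagation speed for rough coefficients. When derivatives are lost, it also uses higher order energies, and a further argument to remove the lower order boundary terms (one by compactness and uniqueness is sketched there). Ghisi and Gobbino \cite{G-G} have recently given a unified treatment of the energy estimates, which bears on the first of these steps.

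In the proof below, a single differential inequality gives both the loss of derivatives and the travel time. The rest is the ordinary energy identity, applied once. We need no result on the Cauchy problem with rough coefficients, no propagation theorem, no higher order energies and no compactness--uniqueness argument. The only facts we quote are the Paley--Wiener theorem and the expansion in Dirichlet eigenfunctions.

\medbreak
Several ingredients are borrowed. Smoothing the coefficient at the scale of the wavelength goes back to \cite{C-DG-S}. For real frequencies Proposition \ref{p:ode} is Tarama's estimate; we prove it with the classical Liouville--Green unknowns, balancing second derivatives against the $L^1$ error as in \cite{Tar} and \cite{G-G}. That $T_\omega$ is an exponential type is classical in Krein's theory of strings (see \cite{B-D} for an account), and entire functions are a standard tool of the moment method, for which see \cite{Russell}. Finally, the factor $1-\sigma(\delta z)$ in \eqref{eq:R} is a form of the averaging operator with which Haraux \cite{Haraux} removes one frequency from a nonharmonic Fourier series. Our contribution is the direct argument of subsection \ref{ss:main}, which puts these ideas together.

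\subsection{Main results}

Set $\Delta_h\omega(x):=\omega(x+h)+\omega(x-h)-2\omega(x)$. The integral Zygmund, log-Lipschitz and log-Zygmund conditions ask, respectively, that for some $K$ and all $0<h<1/2$
\begin{align}
\int_h^{1-h}|\Delta_h\omega|\,dx&\leq K\,h\,,\label{eq:Z}\\
\int_0^{1-h}|\omega(x+h)-\omega(x)|\,dx&\leq K\,h\log(1+1/h)\,,\label{eq:LL}\\
\int_h^{1-h}|\Delta_h\omega|\,dx&\leq K\,h\log(1+1/h)\,.\label{eq:LZ}
\end{align}
The trace $\d_xu(\cdot,0)$ of a finite energy solution is a distribution (see subsection \ref{ss:time}). We agree that the $L^2$ norm of a distribution which is not in $L^2$ is $+\infty$.

We prove the two main results of \cite{F-Z}, namely its Theorems 1.1 and 1.3, in the following form.

\begin{thm}\label{th:Z}
Assume \eqref{eq:hyp} and \eqref{eq:Z}. There is a constant $C=C(\omega_*,\omega^*,K)$ such that, for all $T>2T_\omega$ and all $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$,
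$$
\|u_0\|^2_{H^1_0(\Omega)}+\|u_1\|^2_{L^2(\Omega)}\leq C\int_0^T|\d_xu(t,0)|^2\,dt\,.
$$
\end{thm}

\begin{thm}\label{th:log}
Assume \eqref{eq:hyp} and either \eqref{eq:LL} or \eqref{eq:LZ}, and let $T>2T_\omega$. There are an integer $m=m(\omega_*,\omega^*,K)\geq1$ and a constant $C=C(\omega_*,\omega^*,K,T-2T_\omega)$ such that, for all $(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega)$,
$$
\|u_0\|^2_{H^1_0(\Omega)}+\|u_1\|^2_{L^2(\Omega)}\leq C\int_0^T|\d_t^m\d_xu(t,0)|^2\,dt\,.
$$
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] In \cite{F-Z} the constant of Theorem \ref{th:Z} is allowed to depend on $T$, and Theorem \ref{th:log} is stated for a smaller class of data.
\item[(ii)] In Theorem \ref{th:log} the time enters through $T-2T_\omega$, as it does in the proof given in \cite{F-Z}. This cannot be avoided: see Proposition \ref{p:sharp}.
\end{itemize}
\end{rem}

Section \ref{s:tools} contains the estimate for the ordinary differential equation, and section \ref{s:proof} the proof of both theorems. Sections \ref{s:sharp} and \ref{s:further} are complements, on which the proof does not depend.

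\section{Tools}\label{s:tools}

Condition \eqref{eq:LL} implies \eqref{eq:LZ}, with $2K$ in place of $K$. So we may assume that
\begin{equation}\label{eq:mu}
\int_h^{1-h}|\Delta_h\omega|\,dx\leq K\mu(h)\qquad\mbox{for }0<h<1/2\,,
\end{equation}
where $\mu(h)=h$ or $\mu(h)=h\log(1+1/h)$. In both cases $\mu$ is increasing and $\mu(h)\geq h$ on $]0,1/2[$. From now on, $C$ denotes constants depending only on $\omega_*$, $\omega^*$ and $K$.

\subsection{On the Zygmund condition}

The hypothesis \eqref{eq:mu} is used only through the following approximation by Steklov means.

\begin{lemma}\label{l:approx}
For each $0<h<1/2$ there is $a\in W^{2,\infty}(\Omega)$ such that $\omega_*\leq a\leq\omega^*$, $|a'|\leq\omega^*/h$ and
$$
\int_\Omega|a-\omega|\,dx+h^2\int_\Omega\bigl(|a''|+|a'|^2\bigr)\,dx\leq C\mu(h)\,.
$$
\end{lemma}

\begin{proof}
Extend $\omega$ by $\omega_*$ outside $\Omega$. Then $\Delta_h\omega$ vanishes outside $[-h,1+h]$ and is bounded by $2\omega^*$, so that
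$$
\|\Delta_h\omega\|_{L^1(\R)}\leq K\mu(h)+8\omega^*h\leq C\mu(h)\qquad\mbox{for all }0<h<1/2\,.
$$
The average $a(x):=\int_{-1}^1(1-|s|)\,\omega(x+hs)\,ds$ takes values in $[\omega_*,\omega^*]$ and satisfies
$$
a-\omega=\int_0^1(1-s)\,\Delta_{hs}\omega\,ds\,,\qquad
a'(x)=\frac1{h^2}\left(\int_x^{x+h}\omega-\int_{x-h}^x\omega\right),\qquad
a''=\frac{\Delta_h\omega}{h^2}\,.
$$
These formulas give every bound except the one on $\int|a'|^2$. Since $a'$ has compact support, $\int_\R|a'|^2=-\int_\R a\,a''\leq\omega^*\|a''\|_{L^1(\R)}$, which gives that bound too.
\end{proof}

\subsection{An energy estimate at complex frequencies}

For $z\in\C$, let $\vphi=\vphi(x,z)$ be the solution on $[0,1]$ of
$$
\vphi''+z^2\omega(x)\,\vphi=0\,,\qquad\vphi(0,z)=0\,,\quad\vphi'(0,z)=1\,,
$$
where primes denote derivatives in $x$. By Picard iteration, $\vphi$ and $\vphi'$ are continuous in $(x,z)$, entire in $z$, and bounded by $C$ for $|z|\leq3$.

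\begin{prop}\label{p:ode}
There is $\beta=\beta(\omega_*,\omega^*,K)\geq0$, with $\beta=0$ when $\mu(h)=h$, such that for all $x\in[0,1]$ and $z\in\C$
\begin{equation}\label{est:ode}
(1+|z|)\,|\vphi(x,z)|+|\vphi'(x,z)|\leq C\,(1+|z|)^\beta\,e^{T_\omega|\Im z|}\,.
\end{equation}
\end{prop}

\begin{proof}
We may assume $|z|>3$. Take $a$ from Lemma \ref{l:approx} with $h=1/|z|$, and set
$$
b:=a^{-1/4}\,,\qquad p:=b\,\vphi'-b'\vphi\,,\qquad q:=z\,\vphi/b\,.
$$
The functions $p$ and $q$ are Lipschitz in $x$, and almost everywhere
$$
q'=z\sqrt a\,p\,,\qquad p'=-z\sqrt a\,q+r\,q\,,\qquad\mbox{where}\quad r:=z\,\frac{a-\omega}{\sqrt a}-\frac{b\,b''}{z}\,.
$$
Hence $F:=|p|^2+|q|^2$ satisfies $F(0)=b(0)^2\leq C$ and
$$
F'=-4\sqrt a\,\Im z\,\Im(p\,\overline q)+2\Re(r\,q\,\overline p)\leq\bigl(2\sqrt a\,|\Im z|+|r|\bigr)F\,.
$$
Since $|b''|\leq C(|a''|+|a'|^2)$, Lemma \ref{l:approx} gives
$$
\int_\Omega|r|\,dx+|z|\int_\Omega\bigl|\sqrt a-\sqrt\omega\,\bigr|\,dx\leq C\,\frac{\mu(h)}h\,.
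$$
By Gronwall's lemma, $F(x)\leq C\exp\bigl(2T_\omega|\Im z|+C\mu(h)/h\bigr)$, and $\mu(h)/h$ equals either $1$ or $\log(1+|z|)$. To conclude, note that $z\vphi=bq$, that $\vphi'=p/b+b'q/z$, and that $|b'|\leq C|z|$.
\end{proof}

We shall combine \eqref{est:ode} with the \emph{Paley--Wiener theorem} \cite[Theorem 7.3.1]{Hor}. Write $\widehat f(z)=\int_\R e^{-izt}f(t)\,dt$. The theorem says that an entire function $\Phi$ equals $\widehat f$ for some $f\in\mathcal C^\infty(\R)$ supported in $[-\tau,\tau]$ if and only if $(1+|z|)^je^{-\tau|\Im z|}\,\Phi(z)$ is bounded on $\C$ for every $j\geq0$.

\section{Proof of the results}\label{s:proof}

\subsection{Time evolution}\label{ss:time}

We first fix the notation for the Fourier expansion. The operator $-\omega^{-1}\d_x^2$, with domain $H^2\cap H^1_0$, is self-adjoint in $L^2(\Omega,\omega\,dx)$ and has compact resolvent. Its eigenvalues $\lambda_n^2$, $n\geq1$, have eigenfunctions $\vphi_n:=\vphi(\cdot,\lambda_n)$, and $\lambda_n\geq\lambda_*:=\pi/\sqrt{\omega^*}$ by Poincar\'e's inequality.

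Put $\lambda_{-n}:=-\lambda_n$ and $\vphi_{-n}:=\vphi_n$. The pairs $(\vphi_n,i\lambda_n\vphi_n)$, $n\neq0$, form an orthogonal basis of $H^1_0\times L^2$ for the energy norm. So the finite energy solutions of \eqref{eq:we} are exactly the series
\begin{equation}\label{eq:series}
u(t,x)=\sum_{n\neq0}c_n\,e^{i\lambda_nt}\,\vphi_n(x)\,,\qquad\mbox{with}\quad E(u)=\sum_{n\neq0}|c_n|^2\,\|\vphi_n'\|^2_{L^2}<+\infty\,.
\end{equation}
They converge in $\mathcal C(\R;H^1_0)\cap\mathcal C^1(\R;L^2)$.

For $f\in H^2\cap H^1_0$ one has $f'(0)=-\int_\Omega(1-x)f''\,dx$. Apply this to $u$ integrated against a test function of $t$. We find that the trace $g:=\d_xu(\cdot,0)$ is the distribution $-\d_t^2\int_\Omega(1-x)\,\omega\,u\,dx$. It thus depends continuously on $u$, and can be computed term by term:
\begin{equation}\label{eq:g}
g(t)=\sum_{n\neq0}c_n\,e^{i\lambda_nt}\qquad\mbox{in }\mathcal D'(\R)\,.
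\end{equation}

\subsection{Proof of Theorems \ref{th:Z} and \ref{th:log}}\label{ss:main}

Take $m=0$ for Theorem \ref{th:Z} and $m=\lfloor\beta\rfloor+1$ for Theorem \ref{th:log}, so that $m\geq\beta$ in both cases. We may assume that the restriction of $\d_t^mg$ to $]0,T[$ is in $L^2$. Call $G$ its extension by zero to $\R$.

From $G$ alone we shall build a wave $w$ which starts from rest and which, near the time $T/2$, is a filtered copy of $u$. All its energy must have entered through $x=1$, where \eqref{est:ode} bounds the flux.

\paragraph{\emph{Step 1: the auxiliary wave.}}
Fix once and for all an even function $\rho\geq0$ in $\mathcal C^\infty_c(]-1,1[)$ with integral $1$, and let $\sigma:=\widehat\rho$. On the real line, $\sigma$ is real and tends to $0$ at infinity. Moreover $\sigma(0)=1$, $|\sigma(s)|<1$ for $s\neq0$, and $|1-\sigma(s)|\leq\min\{2,|s|\}$. Let
$$
\delta:=\frac{T-2T_\omega}{2m+2}\,,\qquad0<\veps<\delta\,,\qquad\tau:=T_\omega+m\delta+\veps<\frac T2\,,
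$$
and consider the entire function
\begin{equation}\label{eq:R}
R(z):=\sigma(\veps z)\left(\frac{1-\sigma(\delta z)}{iz}\right)^{m}.
\end{equation}
For real $\lambda$ we have, independently of $\veps$,
\begin{equation}\label{est:R}
(1+|\lambda|)^m\,|R(\lambda)|\leq(2+\delta)^m\,.
\end{equation}
On $\C$ we have $R(z)=O\bigl((1+|z|)^{-j}e^{(m\delta+\veps)|\Im z|}\bigr)$ for every $j$. By \eqref{est:ode} and the Paley--Wiener theorem, for each $x\in[0,1]$ we can write $R(z)\,\vphi(x,z)=\widehat{k_x}(z)$, with $k_x$ smooth and supported in $[-\tau,\tau]$. Define
$$
w(t,x):=(k_x*G)(t)=\frac1{2\pi}\int_\R e^{i\lambda t}\,R(\lambda)\,\vphi(x,\lambda)\,\widehat G(\lambda)\,d\lambda\,.
$$
The first expression shows that $w=0$ for $t\leq-\tau$. In the second, $R$ decays rapidly, while $\vphi$, $\vphi'$ and $\vphi''$ grow at most polynomially in $\lambda$, uniformly in $x$. Hence $w\in\mathcal C^\infty(\R;H^2(\Omega))$, and
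$$
\omega\,\d_t^2w-\d_x^2w=0\,,\qquad w(t,0)=0\,.
$$

\paragraph{\emph{Step 2: the measurement controls $w$.}}
Integration by parts gives
$$
\frac d{dt}E(w;t)=\Re\bigl(\d_xw(t,1)\,\overline{\d_tw(t,1)}\bigr)\,.
$$
By \eqref{est:ode} and \eqref{est:R}, both $\lambda R(\lambda)\vphi(1,\lambda)$ and $R(\lambda)\vphi'(1,\lambda)$ are bounded on $\R$ by $C(2+\delta)^m$. We integrate from $-\tau$ to $T/2$ and use Plancherel's theorem:
\begin{equation}\label{est:flux}
E(w;T/2)\leq\|\d_xw(\cdot,1)\|_{L^2(\R)}\,\|\d_tw(\cdot,1)\|_{L^2(\R)}\leq C\,(2+\delta)^{2m}\,\|G\|^2_{L^2(\R)}\,.
\end{equation}

\paragraph{\emph{Step 3: $w$ controls $u$.}}
Let $\tau<t<T-\tau$. The test function $k_x(t-\cdot)$ is supported in $]0,T[$, where $G=\d_t^mg$. So \eqref{eq:g} yields
$$
w(t,x)=\sum_{n\neq0}c_n\,(i\lambda_n)^m\,e^{i\lambda_nt}\,\widehat{k_x}(\lambda_n)
=\sum_{n\neq0}\sigma(\veps\lambda_n)\bigl(1-\sigma(\delta\lambda_n)\bigr)^m\,c_n\,e^{i\lambda_nt}\,\vphi_n(x)\,.
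$$
The factors in front of $c_n$ are bounded, so this is again a series of the form \eqref{eq:series}. Put $\eta:=\inf_{|s|\geq\delta\lambda_*}\bigl(1-\sigma(s)\bigr)$; this number is positive and depends only on $\delta$ and $\omega^*$. Then
$$
E(w;T/2)\geq\eta^{2m}\sum_{n\neq0}\sigma(\veps\lambda_n)^2\,|c_n|^2\,\|\vphi_n'\|^2_{L^2}\,.
$$
As $\veps\to0$ the last sum tends to $E(u)$, by dominated convergence. Together with \eqref{est:flux}, this gives
$$
E(u)\leq C\left(\frac{2+\delta}{\eta}\right)^{2m}\int_0^T|\d_t^m\d_xu(t,0)|^2\,dt\,.
$$
When $m=0$ the constant does not involve $T$. Both theorems are proved.\qed

\section{Sharpness of the dependence on time}\label{s:sharp}

We show here that the constant of Theorem \ref{th:log} cannot be bounded in terms of $\omega_*$, $\omega^*$, $K$ and the value of $T$ alone, even for smooth densities and smooth solutions.

\begin{prop}\label{p:sharp}
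Let $T=2$. There are $\omega_*$, $\omega^*$ and $K$ with the following property. For every integer $m\geq0$ and every $M>0$ one can find $\omega\in\mathcal C^\infty([0,1])$ satisfying \eqref{eq:hyp}, \eqref{eq:LL} and $2T_\omega<T$, and a finite sum $u$ of the form \eqref{eq:series}, such that
$$
E(u)>M\int_0^T|\d_t^m\d_xu(t,0)|^2\,dt\,.
$$
\end{prop}

\begin{proof}
Let $N\geq2$ be even, $\ell:=2^{-N}$ and $\kappa:=31$. The points $1-2^{-k}$, $1\leq k\leq N$, cut $\Omega$ into $N+1$ layers. Let $\omega$ equal $1$ and $\kappa^2$ on them alternately, with value $1$ on the first and the last. At most $\log_2(1/h)$ interfaces lie to the left of $1-h$. So the integral in \eqref{eq:LL} is at most $\kappa^2h\,(\log_2(1/h)+2)$, uniformly in $N$. The same bound holds on $\R$ if $\omega$ is extended by $1$.

Let $v$ solve \eqref{eq:we} with data $(0,\mathbf 1_{]1-\ell,1[})$. We follow it by d'Alembert's formula in each layer. Transmission from density $Z_1^2$ to density $Z_2^2$ multiplies the amplitude by $2Z_1/(Z_1+Z_2)$. Two consecutive transmissions thus multiply it by
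$$
\theta:=4\kappa/(1+\kappa)^2<1/8\,.
$$
The pulse that travels straight to the left produces $\d_xv(t,0)=\theta^{N/2}$ for $T_\omega-\ell<t<T_\omega$. Every other path reaches $x=0$ after the time $T_\omega$. Indeed, it either visits $x=1$ first, or crosses a whole layer to the right, which delays it by at least $2\ell$. The trace is odd in $t$, and it is locally bounded because only finitely many paths contribute in a bounded time. Hence there is $S\in\,]T_\omega,2T_\omega[\,\subset[1,2\kappa]$ such that
$$
\int_{-S}^S|\d_xv(t,0)|^2\,dt<3\,\ell\,\theta^N\,.
$$

The first eigenfunction is positive and concave, so $\vphi_1(x)\geq(1-x)\|\vphi_1\|_{L^\infty}$ for $x\geq1/2$. The modes $\pm1$ of $v$ therefore carry the energy
$$
\frac12\left(\int_{1-\ell}^1\vphi_1\,dx\right)^2\Big/\int_\Omega\omega\,\vphi_1^2\,dx\;\geq\;\frac{\ell^4}{8\kappa^2}\,.
$$
Define $u$ by dividing the $n$-th coefficient of $v$ by $(i\lambda_n)^m$. Then $\d_t^mu=v$. Since $\omega\geq1$ we have $\lambda_1\leq\pi$, and so
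\begin{equation}\label{est:ratio}
E(u)>\frac{(8\theta)^{-N}}{24\,\kappa^2\pi^{2m}}\int_{-S}^S|\d_t^m\d_xu(t,0)|^2\,dt\,.
\end{equation}

For this layered density, the same expansion along paths shows that the trace is continuous from the energy space to $L^2(-S,S)$. Applying this to $v$, we see that \eqref{est:ratio} still holds when $u$ is replaced by a long enough partial sum. Next we mollify $\omega$, which preserves \eqref{eq:hyp} and \eqref{eq:LL}, and keep the finitely many $c_n$ fixed. The numbers $T_\omega$, $\lambda_n$ (by the min-max principle) and $\|\vphi_n'\|_{L^2}$ depend continuously on $\omega\in L^1$. So \eqref{est:ratio} and $T_\omega<S$ persist if the mollification is fine enough.

Finally, $u(S(t-1),x)$ solves \eqref{eq:we} with density $\omega/S^2$, whose travel time is less than $1$, and $]-S,S[$ corresponds to $]0,2[$. As $1\leq S\leq2\kappa$, this rescaling changes all constants by factors bounded independently of $N$. Since $8\theta<1$, it remains to take $N$ large.
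\end{proof}

\section{Further comments}\label{s:further}

\begin{itemize}
\item[\textbf{(i)}] \textbf{Fractional loss.}
In subsection \ref{ss:main} one may also take $m=0$ when $\beta>0$, and let $G\in H^\beta(\R)$ be any compactly supported extension of $g_{|]0,T[}$. Then $w$ still vanishes near $t=-\infty$, Step 2 gives $E(w;T/2)\leq C\|G\|^2_{H^\beta(\R)}$, and Step 3 is unchanged. This bounds the energy by the $H^\beta(0,T)$ norm of $\d_xu(\cdot,0)$, which is the refinement stated in \cite[Remark 1.4]{F-Z}.

\item[\textbf{(ii)}] \textbf{Other densities.}
Section \ref{s:proof} uses nothing about $\omega$ beyond \eqref{eq:hyp} and \eqref{est:ode}. Any density with these two properties is therefore observable in every time $T>2T_\omega$, with a loss of at most $\lceil\beta\rceil$ derivatives. For moduli of continuity worse than log-Lipschitz the loss can be infinite. We refer to \cite{Castro-Z} and \cite[Section 4]{F-Z} for these counterexamples, which are separate results and are not reproved here.
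\end{itemize}

\end{document}
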